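\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Pr}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\ee}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\wh}{\widehat}

\begin{document}

\title[First-passage times beyond the central limit theorem]
{First-passage times for random walks with independent increments: universality beyond the central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a universality principle for random walks with independent, non-identically distributed increments which needs no limit law. Suppose that two stochastically compact walks have asymptotically the same one-dimensional distributions and do not survive by an early big jump. Then, under a non-degeneracy condition, their probabilities of staying positive differ by a slowly varying factor, and the conditioned paths are asymptotically equal in law. As a consequence, first-passage tails are regularly varying and conditional invariance principles hold for walks attracted to self-decomposable laws, under a moment condition of optimal order. We also prove a ratio limit theorem with a power rate. The results allow moving boundaries and hold in convex cones of any dimension.
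\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $X_1,X_2,\ldots$ be independent random variables, let $S_n=X_1+\dots+X_n$, and for a sequence $\{g_n\}$ put
$$
T_g:=\min\{n\ge1:S_n\le g_n\}.
$$
This paper is about the tail of $T_g$, and about the walk conditioned on $\{T_g>n\}$, when the increments have different laws and no central limit theorem is available.

For identically distributed increments there is a general theory. The identities of Sparre Andersen and Spitzer express the law of $T_0$ through the numbers $\Pr(S_n>0)$, see \cite[Chapter XII]{F71}. If these converge to $\rho\in(0,1)$, the tail of $T_0$ is regularly varying with index $\rho-1$ (Rogozin \cite{Rog71}). The walk can be conditioned to stay positive forever (Bertoin and Doney \cite{BD94}), and in a stable domain of attraction the conditioned path converges to a meander \cite{Bolt76,Dur78,Don85}.

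Without identical distribution these identities fail. Denisov, Sakhanenko and Wachtel \cite{DSW18} proposed to use instead the universality of Brownian motion. For centred increments satisfying the Lindeberg condition, $B_n^2=\E S_n^2$ and $g_n=o(B_n)$, they showed that
\begin{equation}\label{dsw}
\Pr(T_g>n)=\frac{U_g(B_n)}{B_n}
\end{equation}
with $U_g$ slowly varying, and that the conditioned walk converges to the Brownian meander. Their proof uses the explicit law of the Brownian minimum and the martingale property of $S_n$. The stable version in \cite{DSW19} returns to identically distributed increments. The recent survey \cite{DW26} states the expectation that exit times should follow those of the limit process for stable limits as well, but develops the method for Brownian limits only.

Brownian motion is a small part of the limit theory of non-identical summands. By L\'evy's theorem the possible limits of $S_n/B_n$ are all the self-decomposable laws \cite[Section 15]{Sato99}. The corresponding processes do not have stationary increments, and in general no formula is known for their exit times. Moreover, $S_n/B_n$ need not converge at all. This suggests the following form of the universality question:
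\begin{quote}
\emph{Does the asymptotic behaviour of the one-dimensional laws of $S_n$ still determine that of the first-passage time?}
\end{quote}
We answer it positively for stochastically compact walks, under a non-degeneracy condition. Once one walk obeys a bound on its big jumps, we characterise the walks with the same marginal asymptotics that share its behaviour. The proof has three steps.
\begin{enumerate}
\item The conditioned walk is repelled from the boundary. This yields upper bounds on its tails at all scales.
\item The functions $x\mapsto\Pr(S_n-g_n>x,T_g>n)$ evolve according to a reflected walk that runs backwards in time. Two copies of this walk coalesce, so the conditioned walk forgets its past at a power rate, however singular the increments are.
\item Hence only the last few scales matter, and there weak approximation is enough.
\end{enumerate}

Several ingredients are classical. The reflected walk is Lindley's \cite{Lin52}, and its relation to the killed walk is Siegmund's duality \cite{Sie76}; neither needs identical distribution. In dimension one the first step uses Harris's inequality \cite{Har60}, a special case of which plays a similar part in \cite{GP83,DSW18}. Lyapunov bounds are combined with minorisation for killed processes in \cite{BCG20,CV23}. There the minorisation is imposed on the forward kernel, which our assumptions do not permit. Stability of persistence exponents of Gaussian processes was studied in \cite{DM15}.

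\subsection{Statement of main results}
The proofs are the same in every dimension. Fix a non-empty open convex cone $K\subset\mathbb R^d$ whose closure contains no line, and a vector $e\in K$. The set
$$
\Sigma:=\{\sigma\in\mathbb R^d:\langle\sigma,e\rangle=1,\ \langle\sigma,y\rangle\ge0\text{ for all }y\in K\}
$$
is compact. We identify $y\in\mathbb R^d$ with the function $\sigma\mapsto\langle\sigma,y\rangle$ on $\Sigma$, and a real number $r$ with the constant function, that is, with $re$. Inequalities, suprema, infima and positive parts are taken pointwise on $\Sigma$, and $|f|:=\max_\Sigma|f(\sigma)|$. Thus $|\cdot|$ is a norm on $\mathbb R^d$, and $y>0$ means $y\in K$. For $d=1$ we take $K=(0,\infty)$ and $e=1$, so that all symbols have their usual meaning.

It is convenient to use the spatial scale as time. Let $Z(t)$, $t\ge1$, be a c\`adl\`ag process in $\mathbb R^d$ with independent increments, $Z(1)$ being counted as the first increment. Put
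$$
A_t:=\Big\{\inf_{1\le s\le t}Z(s)>0\Big\},\qquad u(t):=\Pr(A_t),\qquad Z^*(t):=\sup_{s\le t}|Z(s)|.
$$
For $t<1$ set $Z(t)=0$ and $u(t)=1$. A walk with a norming sequence $1=B_1<B_2<\dots\to\infty$ and a boundary $\{g_n\}$ is represented by
\begin{equation}\label{embed}
Z(t)=S_n-g_n,\qquad B_n\le t<B_{n+1}.
\end{equation}
Then $u(B_n)=\Pr(T_g>n)$, where $T_g:=\min\{n\ge1:S_n-g_n\notin K\}$.

Let $Z_t(v):=Z(vt)/t$, and let $\cM_t$ be the law in $D[0,1]$ of $Z_t$ conditioned on $A_t$. We write $\pi$ for the Prokhorov distance between laws, using the complete Skorokhod metric on $D[0,1]$. Objects related to a second process $Z'$ carry a prime.

Our first assumption is stochastic compactness.
\begin{itemize}
\item[(C)] The laws of $Z(t)/t$ are tight, and $\pi(Z(t)/t,Z(t')/t')\to0$ as $t\to\infty$, $t'/t\to1$.
\end{itemize}
Under (C) every sequence $t_k\to\infty$ has a subsequence along which $Z_{t_k}$ converges weakly, see Lemma~\ref{L.comp}. We call the limits $Y$ the \emph{limit processes} of $Z$. The next two assumptions say that $Z$ can move far into the cone.
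\begin{itemize}
\item[(U)] If $d=1$, then $Y(1)$ is unbounded from above for every limit process $Y$. If $d\ge2$, then for every limit process $Y(2)-Y(1)$ has a density and
$$
\Pr\Big(\inf_{1\le v\le2}(Y(v)-Y(1))>-\eta,\ Y(2)-Y(1)>M\Big)>0\quad\text{for all }\eta,M>0.
$$
\item[(P)] $\Pr(A_t,Z(t)>t)>0$ for an unbounded set of $t$.
\end{itemize}
We call $Z$ \emph{admissible} if it satisfies (C), (U) and (P). For $d=1$, under (C) and (U), condition (P) just says that $u(t)>0$ for all $t$; see the proof of Lemma~\ref{L.rep}.

Finally, a process can survive by making one huge jump at an early time, and weak approximation cannot see this. We use a quantitative and a qualitative condition against such jumps:
\begin{gather}
u(s)\Pr(|Z(s)^+|>t)\le C(s/t)^\delta u(t)\quad\text{for some }C,\delta>0\text{ and all }1\le s\le t,\tag{J}\\
\lim_{\lambda\to\infty}\limsup_{s\to\infty}\frac{\Pr(A_s,Z^*(s)>\lambda s)}{u(\lambda s)}=0.\tag{J$_0$}
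\end{gather}
For admissible processes (J) implies (J$_0$), see \eqref{up1}.

\begin{theorem}\label{T1}
Let $Z$ be admissible and satisfy {\rm(J)}. Let $Z'$ be a process with independent increments which satisfies {\rm(P)} and
\begin{equation}\label{merge}
\pi\big(Z(t)/t,\,Z'(t)/t\big)\to0\quad\text{as }t\to\infty.
\end{equation}
\begin{itemize}
\item[(a)] $\pi(\cM_t,\cM_t')\to0$ if and only if $Z'$ satisfies {\rm(J$_0$)}.
\item[(b)] In this case $u'(t)/u(t)$ is slowly varying.
\item[(c)] $Z'$ satisfies {\rm(J)}, and hence {\rm(J$_0$)}, if for some $C,\delta>0$
\begin{equation}\label{Jprime}
u(s)\Pr(|Z'(s)^+|>t)\le C(s/t)^\delta u(t),\qquad1\le s\le t.
\end{equation}
\end{itemize}
\end{theorem}

Condition (J) can be checked without knowing $u$. The \emph{persistence exponent} of a limit process is
\begin{equation}\label{theta}
\theta(Y):=\lim_{M\to\infty}\liminf_{t\to\infty}\frac{-1}{\log t}\log\Pr\Big(\inf_{1\le v\le t}(Y(v)-Y(1))>-M\Big).
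\end{equation}

\begin{proposition}\label{P.crit}
An admissible process satisfies {\rm(J)} in each of the following cases:
\begin{itemize}
\item[(a)] $\sup_t\E|Z(t)^+/t|^q<\infty$ for some $q>\sup_Y\theta(Y)$, where $Y$ runs over the limit processes;
\item[(b)] $d=1$, $\E Z(t)=o(t)$ and $\sup_t\E|Z(t)/t|^q<\infty$ for some $q>1$.
\end{itemize}
\end{proposition}

In particular, (J) is automatic for admissible real walks with centred increments, $\E S_n^2=O(B_n^2)$ and $g_n=o(B_n)$. For two such walks, \eqref{merge} alone gives all the conclusions of Theorem~\ref{T1}.

We turn to walks that have a limit law:
\begin{equation}\label{classL}
S_n/B_n\Rightarrow\zeta,\qquad B_{n+1}/B_n\to1,\qquad g_n=o(B_n).
\end{equation}
Then \eqref{embed} satisfies (C) and has a single limit process. It is the self-similar process $Y$ with independent increments for which $Y(v)$ is distributed as $v\zeta$, introduced by Sato \cite{Sato91}. For $d=1$, condition (U) says that $\zeta$ is unbounded from above.

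\begin{theorem}\label{T2}
Assume \eqref{classL}, {\rm(U)} and {\rm(P)}. Put $\theta:=\theta(Y)$ and suppose that $\E|\zeta^+|^q<\infty$ for some $q>\theta$.
\begin{itemize}
\item[(a)] $\Pr(\inf_{[\ee,1]}Y>0)\sim c\,\ee^\theta$ as $\ee\to0$, with $0<c<\infty$. Conditioned on this event, $Y1_{[\ee,1]}$ converges weakly in $D[0,1]$. We call the limit the meander of $Y$.
\item[(b)] The conditioned laws $\cM_t$ of the walk \eqref{embed} converge to the law of the meander if and only if {\rm(J$_0$)} holds. In this case
\begin{equation}\label{main}
\Pr(T_g>n)=\frac{U_g(B_n)}{B_n^\theta}
\end{equation}
with a slowly varying function $U_g$.
\item[(c)] Conditions {\rm(J)} and {\rm(J$_0$)} hold whenever
\begin{equation}\label{mom}
\sup_n\E|S_n^+/B_n|^q<\infty\quad\text{for some }q>\theta.
\end{equation}
\end{itemize}
\end{theorem}

Let $d=1$. For a centred normal limit $\theta=1$, and we recover \eqref{dsw} and the conditional limit theorem of \cite{DSW18}. Variances are not needed: a one-sided moment of any order $q>1$ suffices. If $\zeta$ is strictly $\alpha$-stable and $\rho=\Pr(\zeta>0)\in(0,1)$, then $Y(v)=L(v^\alpha)$ for a stable L\'evy process $L$. Since $\Pr(\inf_{[0,t]}L>-M)\sim c_Mt^{\rho-1}$ by \cite{Bin73}, we have
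\begin{equation}\label{stable}
\theta=\alpha(1-\rho).
\end{equation}
This extends the stable results of \cite{Rog71,Dur78,Don85,DSW19} to non-identically distributed increments. We know of no earlier result of this type for such increments and a non-Gaussian limit.

The process $e^{-v}Y(e^v)$ is of Ornstein--Uhlenbeck type, so part (a) is related to \cite{Nov04} and to the work on autoregressive sequences in \cite{HKW20}. For identically distributed increments in cones see \cite{DW15,CDPW24}. Condition (U) with $d\ge2$ holds for the Brownian and the rotation invariant stable limits considered there.

\begin{example}
Let $X_k=k(aE_kI_k-bE_k'I_k')$ with $a,b>0$, where $E_k,E_k'$ are standard exponential, $I_k,I_k'$ are Bernoulli with mean $1/k$, and all are independent. The characteristic functions telescope, so $S_n/n$ has the law of $aE_1-bE_1'$, which is not stable. Put $\rho=a/(a+b)$. If $X_k$ is added to an independent exponential variable of mean $a(k-1)$, the characteristic function of the sum is
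$$
\frac{1+ib(k-1)z}{(1-iakz)(1+ibkz)}=\frac{1-(1-\rho)/k}{1-iakz}+\frac{(1-\rho)/k}{1+ibkz}.
$$
By induction, $\Pr(T_0>n)=\prod_{k\le n}(1-(1-\rho)/k)$, and given $T_0>n$ the variable $S_n/n$ is exponential. Thus every walk attracted to this law and satisfying \eqref{mom} and (P) has exponent $\theta=1-\rho$ and an exponential conditional limit.
\hfill$\diamond$
\end{example}

\begin{example}
One cannot take $q=\theta$ in \eqref{mom}. Start from the simple random walk, with $B_n=\sqrt n$ and $g_n=-1$. At rapidly increasing times $n_l$ add an independent jump of size $x_l=ln_l$ with probability $\sqrt{n_l}/x_l$. Only finitely many of these jumps occur, so the limit is normal, and $\E S_n^+=O(\sqrt n)$.

Let $m_l=\E[S_{n_l-1}+1;T_g\ge n_l]$. If $n_l$ is large enough given $n_1,\dots,n_{l-1}$, the reflection principle gives $\Pr(T_g\ge n_l)\ge cm_l/\sqrt{n_l}$. So the walk is alive and makes the $l$th jump with probability at least $cm_l/x_l$. It survives up to time $x_l^2$ without this jump with probability at most $Cm_l/x_l$. Hence (J$_0$) fails, and so does convergence to the meander.
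\hfill$\diamond$
\end{example}

The next two results give explicit asymptotics for real walks that need not have a limit law. The first is a form of Sparre Andersen's law which requires neither identical distribution nor symmetry.

\begin{corollary}\label{C.SA}
Let $B_n/\sqrt n$ be non-decreasing and $B_{2n}=O(B_n)$. Let $\wh S_n$ have i.i.d.\ symmetric increments, and let $\wh S_n/B_n$ be tight with no degenerate limit point. Suppose that
$$
\pi(S_n/B_n,\wh S_n/B_n)\to0\quad\text{and}\quad\Pr(S_m>B_n)\le C(m/n)^b,\quad m\le n,
$$
for some $b>1/2$. If $g_n=o(B_n)$ and $\Pr(T_g>n)>0$ for all $n$, then $\sqrt n\,\Pr(T_g>n)$ is slowly varying.
\end{corollary}

The second allows the index of stability and the skewness to change with time.

\begin{corollary}\label{C.Sp}
Let $d=1$. Let the laws of $\zeta_t$, $t\ge1$, depend measurably on $t$ and lie in a weakly compact set of strictly stable laws charging both open half-lines. Let $\alpha(t)$ be the index of $\zeta_t$ and $\vartheta(t):=\alpha(t)\Pr(\zeta_t\le0)$. Suppose that $Z$ satisfies {\rm(P)}, that $\sup_{1\le a\le2}\pi(Z(at)/(at),\zeta_t)\to0$, and that for some $\delta>0$
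$$
\Pr(Z(s)>t)\le C\exp\Big\{-\int_s^t(\vartheta(v)+\delta)\frac{dv}v\Big\},\qquad1\le s\le t.
$$
Then, with a slowly varying function $U$,
$$
u(t)=U(t)\exp\Big\{-\int_1^t\vartheta(v)\frac{dv}v\Big\}.
$$
\end{corollary}

For $B_n=n^{1/\alpha}$ one has $\alpha\,dv/v=dn/n$, so this integral is the analogue of Spitzer's series $\sum n^{-1}\Pr(S_n\le0)$.

\subsection{Dependence on the starting point and on the boundary}
For $1\le s\le t$ and $y\in\mathbb R^d$ put
$$
\Delta_{s,t}:=Z(t)-Z(s),\qquad D_{s,t}:=\sup_{s\le v\le t}(-\Delta_{s,v}),\qquad Q_{s,t}(y):=\Pr(y>D_{s,t}).
$$
Thus $Q_{s,t}(y)$ is the probability of surviving up to time $t$ from the point $y$ at time $s$. The starting point affects its asymptotics only through a constant factor.

\begin{theorem}\label{T3}
Let $Z$ be admissible and satisfy {\rm(J)}. There are $\gamma>0$ and functions $V_s\ge0$ such that, for all $s\ge1$ and $y$,
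$$
Q_{s,t}(y)=u(t)\big(V_s(y)+O(t^{-\gamma})\big),\qquad t\to\infty.
$$
These functions are space-time harmonic:
$$
V_s(y)=\E[V_\tau(y+\Delta_{s,\tau});\,y>D_{s,\tau}],\qquad s\le\tau.
$$
As $t\to\infty$, the law of $(Z(v))_{v\le s}$ given $A_t$ converges in total variation to the law with density $V_s(Z(s))1_{A_s}$.
\end{theorem}

This extends the construction of \cite{BD94} to non-identically distributed increments. The rate is a power of $t$ although no rate of approximation is assumed. If such a rate is available, the slowly varying factor in Theorem~\ref{T1} becomes a constant.

\begin{theorem}\label{T4}
Let $Z$ and $Z'$ be admissible and satisfy {\rm(J)}. If, for every $N$,
\begin{equation}\label{rate}
\sup_{1\le s\le t}\pi\big(|D_{s,t}|/t,\,|D'_{s,t}|/t\big)=O(\log^{-N}t),
\end{equation}
then $u'(t)/u(t)$ has a finite positive limit.
\end{theorem}

For instance, under \eqref{mom} the function $U_g$ in \eqref{main} has a finite positive limit if \eqref{rate} holds for the walk and $Y$. Also, $U_g/U_{g'}$ has such a limit if both boundaries satisfy (P) and $g_n-g_n'=O(B_n\log^{-N}B_n)$ for every $N$.

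\begin{remark}
We do not treat limit laws that are bounded from above, and we do not determine the asymptotics when early big jumps dominate. No closed formula for $\theta$ is claimed for a general self-decomposable law.
\hfill$\diamond$
\end{remark}

\section{Proof of Theorem \ref{T1}}
Positive constants $c,C$ may depend on the processes and may change from line to line. Let $\cX$ be the space of non-negative continuous functions on $\Sigma$; for $d=1$ it is $[0,\infty)$. Note that $D_{s,t}\in\cX$ and that $Q_{s,t}(r)=\Pr(|D_{s,t}|<r)$ for real $r$. For a continuous function $x$ on $\Sigma$ put
$$
G_t(x):=\Pr(A_t,Z(t)>x).
$$
Then $G_t$ is non-increasing, $G_t(x)=G_t(x^+)$ and $G_t(0)=u(t)$. By independence,
\begin{equation}\label{basic}
u(t)\ge G_s(r)Q_{s,t}(r),\qquad1\le s\le t,\ r\ge0.
\end{equation}

\subsection{Compactness and repulsion from the boundary}

\begin{lemma}\label{L.comp}
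Assume {\rm(C)}. Then the variables $Z^*(t)/t$ are tight. Every sequence $t_k\to\infty$ has a subsequence along which $Z_{t_k}$ converges in $D[0,\infty)$ to a stochastically continuous process with independent increments. If $Z'$ satisfies \eqref{merge}, then it satisfies {\rm(C)} and has the same limits along the same sequences.
\end{lemma}

\begin{proof}
The first claim follows from Etemadi's maximal inequality. Let $t\to\infty$ and $t'/t\downarrow1$. Along subsequences $Z(t)/t$ and $Z(t')/t$ have a common limit. So the characteristic function of $\Delta_{t,t'}/t$ tends to $1$ near the origin, and $\Delta_{t,t'}/t\to0$ in probability. Using also the tightness of $Z^*(t)/t$ for times near zero, we get, for all $a,\ee>0$,
$$
\lim_{h\to0}\limsup_{t\to\infty}\sup_{v,v'\le a,\,|v-v'|\le h}\Pr(|Z_t(v)-Z_t(v')|>\ee)=0.
$$
A diagonal argument now gives subsequences along which the finite-dimensional distributions converge. For processes with independent increments, this and the last display imply convergence in the Skorokhod topology \cite{Sko57}. The marginals of a limit are infinitely divisible, so their characteristic functions have no zeros. They therefore determine the laws of the increments, which proves the last claim.
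\end{proof}

\begin{lemma}\label{L.rep}
Let $Z$ be admissible. For every $M>0$ there are $\lambda>1$, $p=p(M)>0$ and $t_0$ such that
\begin{equation}\label{rep}
G_t(Mt)\ge\Pr(A_t,\Delta_{t/\lambda,t}\ge Mt)\ge p\,u(t),\qquad t\ge t_0.
\end{equation}
Moreover, there is $\kappa>0$ such that
\begin{equation}\label{doub}
u(s)\le C(t/s)^\kappa u(t),\qquad0<s\le t.
\end{equation}
\end{lemma}

\begin{proof}
The first inequality in \eqref{rep} holds because $Z(t/\lambda)>0$ on $A_t$.

Let $d=1$. By (U) and compactness, $\liminf_t\Pr(Z(t)>(M+1)t)>0$. By tightness, $\Pr(Z(t/\lambda)>t)$ is uniformly small for large $\lambda$. So there are $\lambda$ and $p$ with $\Pr(\Delta_{t/\lambda,t}\ge Mt)\ge p$ for large $t$. This event and $A_t$ are increasing functions of the increments. Increasing events for independent real variables are positively correlated \cite{Har60}. Applying this on finite grids and passing to the limit gives \eqref{rep}. Next choose $M$ with $Q_{t,2t}(Mt)\ge1/2$ for all $t$. By \eqref{basic}, $u(2t)\ge p\,u(t)/2$ for large $t$, and \eqref{doub} follows. Of (P) we have used only that $u>0$.

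Let $d\ge2$. By (U) and compactness, for all $\eta,M$ there is $c(\eta,M)>0$ with
\begin{equation}\label{lift}
\Pr(|D_{s,2s}|<\eta s,\ \Delta_{s,2s}>2Ms)\ge c(\eta,M)\quad\text{for large }s.
\end{equation}
Weak convergence to a law with a density is uniform over convex sets \cite{RR62}, and translation is continuous in $L^1$. Arguing along subsequences, we find for every $\ee>0$ an $\eta>0$ such that, for large $t$,
$$
\sup_y\big[\Pr(y+\Delta_{t,2t}>0)-\Pr(y+\Delta_{t,2t}>2\eta t)\big]\le\ee.
$$
Consequently,
\begin{equation}\label{shallow}
u(2t)\le\ee u(t)+G_{2t}(2\eta t).
\end{equation}
Put $m(t):=G_t(t)$. By \eqref{lift}, $m(2t)\ge c(1,1)m(t)$ and $m(4t)\ge c(\eta,1)G_{2t}(2\eta t)$. Take $\ee=c(1,1)/2$ and, by (P), a large $t_1$ with $m(t_1)>0$. For $t=2^it_1$ we obtain
$$
\frac{u(2t)}{m(4t)}\le\frac12\,\frac{u(t)}{m(2t)}+\frac1{c(\eta,1)}.
$$
So $u(t)\le Cm(2t)\le Cu(2t)$ for these $t$, and \eqref{doub} follows by monotonicity. Now \eqref{shallow} with a smaller $\ee$ gives $G_s(\eta s)\ge u(s)/2$ for some $\eta$ and all large $s$. Together with \eqref{lift} this proves \eqref{rep} with $\lambda=2$.
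\end{proof}

Below we often use \eqref{doub} without mention to change the argument of $u$ by a bounded factor.

\subsection{Upper bounds}
In this subsection and the next, $Z$ is admissible and satisfies (J).

\begin{proposition}\label{P.up}
There are constants $C$ and $M_0$ such that, for $1\le s\le t$,
\begin{align}
\Pr(A_t,Z^*(t)>r)&\le C(t/r)^\delta u(r),&&r\ge t,\label{up1}\\
Q_{s,t}(r)&\le Cu(t)/u(r),&&r\ge s,\label{up2}\\
Q_{s,t}(M_0s)&\ge u(t)/(2u(s)).\label{up3}
\end{align}
\end{proposition}

We start with a bound for $\Delta^*_{s,t}:=\sup_{s\le v\le t}|\Delta_{s,v}^+|$.

\begin{lemma}\label{L.sum}
For $1\le s\le t$ and $y>0$,
\begin{equation}\label{inc}
\Pr(\Delta^*_{s,t}>y)\le C(t/y)^\delta u(y)/u(t).
\end{equation}
Further, let $r\ge t$, $\tau_j:=\max\{s,2^{-j}t\}$ and $y_j:=c_0r2^{-\eta j}$, where $\eta=\delta/(2\delta+2\kappa)$ and $c_0$ is such that $\sum_{j\ge0}y_j=r/2$. Then
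\begin{equation}\label{sum}
\sum_{j:\,\tau_j>s}u(\tau_{j+1})\Pr(\Delta^*_{\tau_{j+1},\tau_j}>y_j/2)\le C(t/r)^\delta u(r).
\end{equation}
\end{lemma}

\begin{proof}
Choose $M\ge1$ with $\Pr(Z^*(t)\le Mt)\ge1/2$ for all $t$. For $y\le6Mt$ the bound \eqref{inc} follows from \eqref{doub}. Let $y>6Mt$ and stop at the first time $v$ at which $|\Delta_{s,v}^+|$ exceeds $y$. With conditional probability at least $1/4$ we have $|Z(s)|\le Mt$ and $|\Delta_{v,t}|\le2Mt$, and then $|Z(t)^+|>y/2$. Hence $\Pr(\Delta^*_{s,t}>y)\le4\Pr(|Z(t)^+|>y/2)$, and (J) gives \eqref{inc}.

By \eqref{inc} and \eqref{doub}, the $j$th term in \eqref{sum} is at most
$$
C(\tau_j/y_j)^\delta(r/y_j)^\kappa u(r)\le C2^{-j\delta/2}(t/r)^\delta u(r).
$$
Summing over $j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P.up}]
On $A_t$ we have $Z=Z^+$, so $Z^*(t)\le Z^*(s)+\sum_j\Delta^*_{\tau_{j+1},\tau_j}$. By independence,
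\begin{equation}\label{split}
\begin{split}
\Pr(A_t,Z^*(t)>r)&\le\Pr(A_s,Z^*(s)>r/2)\\
&\quad+\sum_{j:\,\tau_j>s}u(\tau_{j+1})\Pr(\Delta^*_{\tau_{j+1},\tau_j}>y_j).
\end{split}
\end{equation}
Taking $s=1$ and applying (J) and \eqref{sum} gives \eqref{up1}.

To prove \eqref{up2}, fix $M\ge1$ and let $p,t_0$ correspond to $2M$ in \eqref{rep}. For fixed $t$ put
$$
H:=\sup\big\{Q_{s,t}(r)u(r)/u(t):\ 1\le s\le t,\ r\ge\max\{s,t_0\}\big\}\le1/u(t).
$$
The terms with $r\ge t$ are at most $1$. For $r<t$ we ignore the killing before time $r$ and use \eqref{basic}, \eqref{rep} and \eqref{inc}:
\begin{align*}
Q_{s,t}(r)&\le\E Q_{r,t}(r+|\Delta_{s,r}^+|)\\
&\le Q_{r,t}(2Mr)+\sum_{k\ge0}\Pr(|\Delta_{s,r}^+|>2^kMr)\,Q_{r,t}(2^{k+2}Mr)\\
&\le\Big(\frac1p+CM^{-\delta}H\Big)\frac{u(t)}{u(r)}.
\end{align*}
Here $C$ does not depend on $M$. Choosing $M$ with $CM^{-\delta}\le1/2$ gives $H\le2/p$. The case $r<t_0$ follows from $Q_{s,t}(r)\le Q_{s,t}(t_0)$.

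Finally, by \eqref{up1} and \eqref{up2},
$$
\Pr(A_t,|Z(s)|>Ms)\le\sum_{k\ge0}\Pr(A_s,|Z(s)|>2^kMs)\,Q_{s,t}(2^{k+1}Ms)\le CM^{-\delta}u(t).
$$
For large $M_0$ we get $u(t)/2\le\Pr(A_t,|Z(s)|\le M_0s)\le u(s)Q_{s,t}(M_0s)$.
\end{proof}

\subsection{The reflected walk and loss of memory}
For $x\in\cX$ and bounded Borel functions $F$ on $\cX$ define
$$
R_{s,t}(x):=\max\{x-\Delta_{s,t},\,D_{s,t}\}\in\cX,\qquad\cR_{s,t}F(x):=\E F(R_{s,t}(x)).
$$
One checks directly that $R_{s,t}=R_{s,\tau}\circ R_{\tau,t}$ for $s\le\tau\le t$ and that
$$
A_t\cap\{Z(t)>x\}=A_s\cap\{Z(s)>R_{s,t}(x)\}.
$$
By independence,
\begin{equation}\label{dual}
\cR_{s,t}=\cR_{\tau,t}\cR_{s,\tau},\qquad G_t=\cR_{s,t}G_s.
\end{equation}
Put $\beta:=\delta/2$ and introduce the weights
$$
\omega_t(r):=\Big(\frac t{r\vee t}\Big)^\beta u(r\vee t),\qquad w_t(x):=\omega_t(|x|).
$$
The function $\omega_t$ is non-increasing, and $w_t\le u(t)$. By \eqref{up1},
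\begin{equation}\label{Gw}
G_t(x)\le C\Big(\frac t{|x|\vee t}\Big)^\beta w_t(x),\qquad x\in\cX.
\end{equation}

The following estimate is the core of the paper.

\begin{proposition}\label{P.mem}
There are $C$ and $\gamma\in(0,1]$ with the following property. If $s\ge1$ and $|F|\le w_s$, then the limit $\ell_s(F):=\lim_{t\to\infty}\cR_{s,t}F(0)/u(t)$ exists, $|\ell_s(F)|\le C$, and
\begin{equation}\label{mem}
|\cR_{s,t}F-\ell_s(F)G_t|\le C(s/t)^\gamma w_t,\qquad t\ge s.
\end{equation}
\end{proposition}

We prepare its proof by two lemmas.

\begin{lemma}\label{L.lyap}
For $1\le s\le t$ and $x\in\cX$,
\begin{equation}\label{lyap}
\cR_{s,t}w_s(x)\le C\Big[\Big(\frac st\Big)^\beta+\Big(\frac t{|x|\vee t}\Big)^\beta\Big]w_t(x).
\end{equation}
In particular, $\cR_{s,t}w_s\le Cw_t$.
\end{lemma}

\begin{proof}
For $\tau\ge s$ put $f_\tau(r):=\sup_{|x|\ge r}\cR_{s,\tau}w_s(x)$. Since $R_{s,\tau}(x)\ge D_{s,\tau}$, \eqref{up2} gives
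$$
f_\tau(0)\le\E\omega_s(|D_{s,\tau}|)\le\sum_{k\ge0}2^{-k\beta}u(2^ks)\,Q_{s,\tau}(2^{k+1}s)\le Cu(\tau).
$$
This proves \eqref{lyap} for $|x|\le t$. Next, $|R_{\tau,\tau'}(x)|\ge|x|-\Delta^*_{\tau,\tau'}$, so by \eqref{dual}
$$
f_{\tau'}(r)\le f_\tau(r-y)+Cu(\tau)\Pr(\Delta^*_{\tau,\tau'}>y),\qquad\tau\le\tau',\ 0<y\le r.
$$
Let $r\ge t$ and iterate this with the $\tau_j$ and $y_j$ of Lemma~\ref{L.sum}. We obtain
$$
f_t(r)\le\omega_s(r/2)+C(t/r)^{2\beta}u(r)\le C\big[(s/t)^\beta+(t/r)^\beta\big]\omega_t(r),
$$
which is \eqref{lyap} for $|x|=r$.
\end{proof}

\begin{lemma}\label{L.coal}
For every $\ee>0$ there are $\Lambda>1$ and $s_0$ with the following property. If $\tau\ge s_0$ and $|F|\le G_\tau$, then for some $a\in[-1,1]$
$$
|\cR_{\tau,\Lambda\tau}F-aG_{\Lambda\tau}|\le\ee w_{\Lambda\tau}.
$$
\end{lemma}

\begin{proof}
Fix $M\ge1$, take $\lambda,p,t_0$ from \eqref{rep}, and let $\tau\ge t_0$ and $t=\lambda\tau$. On the event $E:=\{\Delta_{\tau,t}\ge Mt\}$ we have $R_{\tau,t}(x)=D_{\tau,t}$ for all $x$ with $|x|\le Mt$. Put
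$$
\varrho:=\frac{\E[G_\tau(D_{\tau,t});E]}{u(t)}=\Pr(E\mid A_t)\ge p,\qquad a:=\frac{\E[F(D_{\tau,t});E]}{u(t)}\in[-\varrho,\varrho].
$$
Since $G_\tau\pm F\ge0$, for $|x|\le Mt$ we get
$$
G_t(x)\pm\cR_{\tau,t}F(x)\ge(\varrho\pm a)u(t)\ge(\varrho\pm a)G_t(x).
$$
That is, $|\cR_{\tau,t}F-aG_t|\le(1-\varrho)G_t$ on this set. Elsewhere the same difference is at most $(1+\varrho)G_t$. By \eqref{Gw} we can therefore write
$$
\cR_{\tau,t}F=aG_t+F_1+H_1,\qquad|F_1|\le(1-\varrho)G_t,\qquad|H_1|\le C\varrho M^{-\beta}w_t.
$$

Apply the same decomposition to $F_1$, and continue for $N$ steps. We obtain numbers $1=b_0\ge b_1\ge\dots\ge b_N\ge0$ with $b_N\le(1-p)^N$ and $|F_k|\le b_kG_{\lambda^k\tau}$. The $k$th step adds at most $b_{k-1}-b_k$ in absolute value to the coefficient of $G$, and it produces an error $|H_k|\le C(b_{k-1}-b_k)M^{-\beta}w_{\lambda^k\tau}$. By Lemma~\ref{L.lyap} and \eqref{Gw}, the total error at time $\lambda^N\tau$ is at most
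$$
C\big(M^{-\beta}+(1-p)^N\big)w_{\lambda^N\tau},
$$
where $C$ does not depend on $M$ or $N$. Choose first $M$ and then $N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P.mem}]
Let $|F|\le w_s$, $M\ge1$ and $\tau=Ms$. Write $\cR_{s,\tau}F=F^{(1)}+F^{(2)}$, where $F^{(1)}$ is the restriction to $\{|x|\le M\tau\}$. By \eqref{lyap}, $|F^{(2)}|\le CM^{-\beta}w_\tau$. So we can fix $M$ such that $|\cR_{\tau,t}F^{(2)}|\le w_t/4$ for all $t\ge\tau$. By \eqref{lyap} and \eqref{rep}, $|F^{(1)}|\le C_1G_\tau$ for large $s$. Apply Lemma~\ref{L.coal} to $F^{(1)}/C_1$ with $\ee=1/(4C_1)$. We find $\Lambda_1>1$ and $s_1$ such that, for all $s\ge s_1$ and $|F|\le w_s$,
$$
|\cR_{s,\Lambda_1s}F-aG_{\Lambda_1s}|\le\tfrac12w_{\Lambda_1s}\quad\text{for some }|a|\le C_1.
$$

Iterating with the help of \eqref{dual}, we get numbers $a_0=0,a_1,\ldots$ such that
$$
|a_{k+1}-a_k|\le C_12^{-k},\qquad|\cR_{s,\Lambda_1^ks}F-a_kG_{\Lambda_1^ks}|\le2^{-k}w_{\Lambda_1^ks}.
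$$
By Lemma~\ref{L.lyap} and \eqref{Gw}, the bound \eqref{mem} holds for all $t\ge s$ with $\lim a_k$ in place of $\ell_s(F)$. Evaluating it at $x=0$ identifies this limit. If $s<s_1$, we first apply $\cR_{s,s_1}$ and Lemma~\ref{L.lyap}.
\end{proof}

The functional $\ell_s$ is linear and positive, and $\ell_s(G_s)=1$. Loss of memory implies that the conditioned law does not concentrate.

\begin{lemma}\label{L.hold}
For $1\le h\le t$ and $x\in\cX$ we have $G_t(x)-G_t(x+h)\le C(h/t)^{\gamma/2}u(t)$.
\end{lemma}

\begin{proof}
Let $s=\sqrt{ht}$, $F(x):=s^{-1}\int_0^sG_s(x-r)\,dr$ and $F^h(x):=F(x-h)$. On $\cX$ we have $G_s\le F\le Cw_s$ and
$$
0\le F^h(x)-F(x)\le(h/s)G_s(x-2s)\le C(h/s)w_s(x).
$$
Hence $1\le\ell_s(F)\le\ell_s(F^h)\le\ell_s(F)+Ch/s$. Since $R_{s,t}(x+h)\le R_{s,t}(x)+h$ and $F$ is non-increasing, $\cR_{s,t}F^h(x+h)\ge\cR_{s,t}F(x)$. Applying \eqref{mem} to both sides gives
$$
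\ell_s(F)\big(G_t(x)-G_t(x+h)\big)\le C\big(h/s+(s/t)^\gamma\big)u(t),
$$
and the claim follows.
\end{proof}

\subsection{Comparison of two processes}
We prove a local form of Theorem~\ref{T1}.

\begin{proposition}\label{P.loc}
Let $Z$ and $Z'$ be admissible, let $Z$ satisfy {\rm(J)} and let $Z'$ satisfy {\rm(J$_0$)}. Suppose that $t_k,t_k'\to\infty$ and that $Z_{t_k}$ and $Z'_{t_k'}$ converge to the same process $Y$. Then $\pi(\cM_{t_k},\cM'_{t_k'})\to0$ and
$$
\frac{u'(at_k')}{u'(t_k')}\sim\frac{u(at_k)}{u(t_k)}\quad\text{for every }a>0.
$$
\end{proposition}

\begin{proof}
Multiply the time and the space variable of $Z'$ by $t_k/t_k'$. This affects neither the statement nor the properties \eqref{rep}, \eqref{doub} and (J$_0$) at times of order $t_k'$. So we may write $t_k'=t_k$.

Throughout the proof $s\le t$ are fixed multiples of $t_k$, and $o(1)$ refers to $k\to\infty$. The constants $c,C$ and those in $O(\cdot)$ do not depend on the multiples. Put $\wh G_t:=G_t/u(t)$ and $\wh G_t':=G_t'/u'(t)$. Since $Y$ has no fixed jumps, the triples $(\Delta_{s,t},D_{s,t},\Delta^*_{s,t})/t_k$ of the two processes have a common weak limit. We couple the triples so that their difference is $o(t_k)$ in probability, independently of the path of $Z'$ up to time $s$.

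\emph{Step 1: a lower bound.} By \eqref{basic} and \eqref{rep} for $Z'$, and by \eqref{up3}, for large $k$
\begin{equation}\label{low}
\frac{u'(t)}{u'(s)}\ge c\,Q'_{s,t}((M_0+1)s)\ge c\big(Q_{s,t}(M_0s)-o(1)\big)\ge c\,\frac{u(t)}{u(s)}.
\end{equation}
This step does not use (J$_0$).

\emph{Step 2: tails.} Apply \eqref{split} to $Z'$ with $s=2^{-N}t$ and $r=2^mt$, $m\ge0$, and divide by $u'(t)$. By \eqref{low}, the coupling and \eqref{sum}, the sum contributes at most $C\omega_t(r)/u(t)+o(1)$. By (J$_0$) and \eqref{doub}, the upper limit of the first term tends to $0$ as $N\to\infty$. Using monotonicity in $r$ and $\omega_t(2^mt)/u(t)\le2^{-m\beta}$, we obtain
\begin{equation}\label{tail}
\Pr(Z'^*(t)>r\mid A_t')\le C\omega_t(r)/u(t)+o(1)\quad\text{uniformly in }r\ge0.
\end{equation}

It follows that both $F=\wh G_s'$ and $F=\wh G_s'(\cdot-s)$ satisfy $0\le F\le Cw_s/u(s)+o(1)$. Apply Proposition~\ref{P.mem} to $\min\{F,Cw_s/u(s)\}$ and use \eqref{low}. For both functions we get, uniformly on $\cX$,
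\begin{equation}\label{star}
\frac{u'(s)}{u'(t)}\,\cR_{s,t}F=b\,\wh G_t+O((s/t)^\gamma)+o(1),
\end{equation}
where the number $b\in[0,C]$ may depend on $F$ and $k$.

\emph{Step 3: equicontinuity.} Let $3s\le t$ and $x\in\cX$. Suppose that $A_t'$ occurs, that $Z'(t)>x$, and that $Z'(t)>x+s$ fails. Suppose also that $|\Delta_{s,t}-\Delta_{s,t}'|\le s$ and $|D_{s,t}-D_{s,t}'|\le s$, which has probability $1-o(1)$. Then $y:=Z'(s)+s$ satisfies $y>R_{s,t}(x)$ but not $y>R_{s,t}(x+3s)$. With $F=\wh G_s'(\cdot-s)$ this gives
$$
G_t'(x)-G_t'(x+s)\le u'(s)\big[\cR_{s,t}F(x)-\cR_{s,t}F(x+3s)+o(1)\big].
$$
By \eqref{star} and Lemma~\ref{L.hold},
$$
\sup_x\big[\wh G_t'(x)-\wh G_t'(x+s)\big]\le C(s/t)^{\gamma/2}+o(1).
$$
The functions $\wh G_t'(t_k\,\cdot)$ are monotone, so they are asymptotically uniformly equicontinuous on $\cX$. The same holds for $\wh G_t(t_k\,\cdot)$ by Lemma~\ref{L.hold}.

\emph{Step 4: the conditioned marginals.} By \eqref{dual}, the coupling, and Step 3 applied at time $s$,
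\begin{equation}\label{swap}
G_t'/u'(s)=\cR'_{s,t}\wh G_s'=\cR_{s,t}\wh G_s'+o(1).
\end{equation}
Now \eqref{star} gives $\wh G_t'=b\,\wh G_t+O((s/t)^\gamma)+o(1)$. Evaluating at $0$ shows that $b=1+O((s/t)^\gamma)+o(1)$. Since $s/t$ is arbitrary,
\begin{equation}\label{marg}
\sup_{\cX}|\wh G_t'-\wh G_t|\to0.
\end{equation}
Use this at time $s$ in \eqref{swap} with $x=0$. We get $u'(t)/u'(s)=u(t)/u(s)+o(1)$. In view of \eqref{doub}, this is the second claim of the proposition.

\emph{Step 5: the conditioned paths.} By \eqref{up1} and \eqref{tail}, we may pass to a subsequence along which, for every $a=2^{-m}$, the laws of $Z(at_k)/t_k$ given $A_{at_k}$ converge to some $\nu_a$, and those for $Z'$ converge to some $\nu_a'$. By equicontinuity,
$$
\wh G_{at_k}(t_kx)\to\nu_a\{y:y>x\},\qquad x\in\cX,
$$
and likewise for $Z'$. In particular both laws are carried by $K$. The sets $\{y\in K:y>x\}$ are closed under intersection. They generate the Borel sets of $K$, because countably many of them separate points. So $\nu_a=\nu_a'$ by \eqref{marg}.

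Given $A_{at_k}$, the path $Z_{t_k}$ converges in $D[a,1]$ to $\xi+Y(\cdot)-Y(a)$, where $\xi$ has law $\nu_a$ and is independent of $Y$. The set $O$ of paths with positive infimum is open. Its probability equals $\E\wh G_{at_k}(D_{at_k,t_k})$, which is bounded away from zero. By equicontinuity it converges to the probability of $O$ for the limit. The portmanteau theorem now shows that the laws conditioned on $O$ converge. The same argument applies to $Z'$ and gives the same limit.

It remains to control the interval $[0,a]$. For fixed $\ee\in(0,1)$,
$$
\Pr(Z'^*(at_k)>\ee t_k\mid A'_{t_k})\le C\ee^{-\kappa'}\,\frac{\Pr(A'_{at_k},Z'^*(at_k)>\ee t_k)}{u'(\ee t_k)}.
$$
By (J$_0$), the upper limit of this bound tends to zero as $a\to0$. The same is true for $Z$. Hence $\pi(\cM_{t_k},\cM'_{t_k})\to0$ along the subsequence, and therefore along the whole sequence.
\end{proof}

\subsection{Completion of the proof}
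By Lemma~\ref{L.comp}, $Z'$ is admissible, and every sequence $t_k\to\infty$ has a subsequence along which $Z_{t_k}$ and $Z'_{t_k}$ have a common limit. If $Z'$ satisfies (J$_0$), Proposition~\ref{P.loc} gives $\pi(\cM_t,\cM_t')\to0$ and part (b).

Without (J$_0$), the bound \eqref{low} still yields a constant $c_1>0$ such that, for every $\lambda\ge1$,
\begin{equation}\label{low2}
\frac{u'(\lambda s)}{u'(s)}\ge c_1\frac{u(\lambda s)}{u(s)}\quad\text{for all large }s.
\end{equation}
If $\pi(\cM_t,\cM_t')\to0$, then by \eqref{up1}, for $\lambda\ge2$,
$$
\Pr(Z'^*(s)>\lambda s\mid A_s')\le\Pr(Z^*(s)>\lambda s/2\mid A_s)+o(1)\le C\lambda^{-\delta}\frac{u(\lambda s)}{u(s)}+o(1).
$$
Dividing by \eqref{low2} gives (J$_0$) for $Z'$. This proves (a).

For (c), choose $\lambda$ with $c_1\ge\lambda^{-\delta/2}$ and iterate \eqref{low2}. We obtain
$$
\frac{u'(t)}{u'(s)}\ge c\Big(\frac st\Big)^{\delta/2}\frac{u(t)}{u(s)},\qquad1\le s\le t.
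$$
So \eqref{Jprime} implies (J) for $Z'$ with exponent $\delta/2$.\qed

\section{Proofs of the remaining results}

\subsection{Proof of Proposition \ref{P.crit}}

\begin{lemma}\label{L.low}
Let $Z$ be admissible. Let $\vartheta\ge0$ be a bounded measurable function with $\vartheta(at)-\vartheta(t)\to0$ for every $a>0$. Suppose that $\theta(Y)\le\liminf\vartheta(t_k)$ whenever $Z_{t_k}\Rightarrow Y$. Then for every $\ee>0$ there is $c>0$ such that
\begin{equation}\label{lowb}
\frac{u(t)}{u(s)}\ge c\exp\Big\{-\int_s^t(\vartheta(v)+\ee)\frac{dv}v\Big\},\qquad1\le s\le t.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to find $\Lambda$ such that for every $s\ge\Lambda$ the inequality holds with $c=1$ for some $t\in[2s,\Lambda s]$. Indeed, one can then multiply such inequalities and use \eqref{doub} at the two ends.

If there is no such $\Lambda$, there are $s_k\ge k$ for which it fails for all $t\in[2s_k,ks_k]$. We may assume that $Z_{s_k}\Rightarrow Y$ and $\vartheta(s_k)\to\vartheta_\infty\ge\theta(Y)$. By \eqref{theta} we can choose first $M$ and then $\lambda\ge2$ such that
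$$
p(M)\,\Pr\Big(\inf_{1\le v\le\lambda}(Y(v)-Y(1))>-M\Big)>\lambda^{-\vartheta_\infty-\ee}.
$$
By \eqref{basic}, \eqref{rep} and the portmanteau theorem, the left side is at most $\liminf u(\lambda s_k)/u(s_k)$. The right side is the limit of the exponential in \eqref{lowb} for $s=s_k$, $t=\lambda s_k$. This is a contradiction.
\end{proof}

Part (a) follows from Lemma~\ref{L.low} with $\vartheta\equiv\sup_Y\theta(Y)$ and Markov's inequality.

For (b) it is enough to show that $\theta(Y)\le1$ for every limit process. By uniform integrability, $Y$ is a martingale and $\E|Y(v)|\le Cv$. Let $\tau:=\inf\{v\ge1:Y(v)-Y(1)\le-1\}$. If $\theta(Y)>1$, then $\Pr(\tau>t)=O(t^{-1-\ee})$ for some $\ee>0$, and
$$
\sum_{j\ge0}\E|Y(\tau\wedge2^{j+1})-Y(\tau\wedge2^j)|\le C\sum_{j\ge0}2^j\Pr(\tau>2^j)<\infty.
$$
So $Y(\tau\wedge2^j)\to Y(\tau)$ in $L^1$ and $\E[Y(\tau)-Y(1)]=0$. This is impossible, since $Y(\tau)-Y(1)\le-1$.\qed

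\subsection{Proof of Theorem \ref{T2}}
Take as the reference process $Y$ itself, restricted to $[1,\infty)$, and let $u$ refer to it. It satisfies (C) and (U). Since $\Pr(Y(1)>M)>0$ for all $M$, it satisfies (P). By Proposition~\ref{P.crit}(a) it satisfies (J).

For $a\in[1,2]$ let $F(x):=\Pr(Y(a)>x)$. Then $F\le Cw_a$ by (J), and self-similarity gives
$$
\cR_{a,t}F(0)=\Pr\Big(\inf_{[a,t]}Y>0\Big)=u(t/a).
$$
By Proposition~\ref{P.mem}, $u(t/a)/u(t)=\ell_a(F)+O(t^{-\gamma})$ uniformly in $a$. So $u$ is regularly varying. By \eqref{up2} and \eqref{up3}, for $M\ge M_0$ the ratio $Q_{1,t}(M)/u(t)$ stays between two positive constants. Hence the index is $-\theta$ and $\ell_a(F)=a^\theta$. The function $L(t):=t^\theta u(t)$ therefore satisfies $L(t/a)/L(t)=1+O(t^{-\gamma})$, and so it has a finite positive limit. This is the first claim in (a), with $\ee=1/t$.

Proposition~\ref{P.loc} with $Z=Z'=Y$ applies to any two sequences tending to infinity. Thus the conditioned laws of $Y$ are Cauchy for $\pi$, and they converge. This proves (a).

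Part (b) is Theorem~\ref{T1} with the walk as $Z'$. Part (c) is Proposition~\ref{P.crit}(a), because $|(S_n-g_n)^+|\le|S_n^+|+|g_n|$.\qed

\subsection{Proof of Corollaries \ref{C.SA} and \ref{C.Sp}}
For Corollary~\ref{C.SA}, let $Z$ represent $\wh S_n$ and let $Z'$ represent $S_n-g_n$. Let $N(t):=\max\{n:B_n\le t\}$. The assumptions on $B_n$ give $B_{N(t)}\ge ct$ and
$$
c(t/s)^{c}\le N(t)/N(s)\le C(t/s)^2,\qquad1\le s\le t.
$$
They also give $N(t')/N(t)\to1$ as $t\to\infty$, $t'/t\to1$.

Let $\varphi$ be the characteristic function of $\wh S_1$. By tightness, $\varphi(z/B_n)^n\ge1/2$ for all $n$ and all $|z|\le z_0$, with some $z_0>0$. So $1-\varphi(z/B_n)^m\le m/n$ for these $z$ and $m\le n$. The inequality $1-\psi(2z)\le4(1-\psi(z))$ for real characteristic functions and the truncation inequality then give $\Pr(|\wh S_m|>\ee B_n)\le C_\ee m/n$ for every $\ee>0$. In particular, $Z$ satisfies (C). Its limit laws are symmetric, non-degenerate and infinitely divisible, hence unbounded from above.

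Since $\Pr(\wh S_n=0)=O(n^{-1/2})$, Theorem 1a in \cite[Section XII.7]{F71} gives $u(t)\sim cN(t)^{-1/2}$. The tail bounds for $\wh S_m$ and $S_m$ now imply (J) and \eqref{Jprime}. By Theorem~\ref{T1}, $u'/u$ is slowly varying. As $B_{2n}=O(B_n)$, so is the sequence $\sqrt n\,u'(B_n)$.\qed

In Corollary~\ref{C.Sp} the process $Z$ is admissible, and its limit processes are time changes of stable L\'evy processes. The index and the positivity parameter are continuous on the given compact set of laws. By \eqref{stable}, $\vartheta(t_k)\to\theta(Y)$ whenever $Z_{t_k}\Rightarrow Y$, and $\vartheta(at)-\vartheta(t)\to0$. Lemma~\ref{L.low} with $\ee=\delta/2$ gives (J). If $Z_{t_k}\Rightarrow Y$, then $Y$ satisfies (J) too, because $\theta(Y)$ is smaller than its index of stability. By Proposition~\ref{P.loc} with reference process $Y$ and by Theorem~\ref{T2}(a),
$$
\frac{u(at_k)}{u(t_k)}\to a^{-\theta(Y)}=\lim_{k\to\infty}\exp\Big\{-\int_{t_k}^{at_k}\vartheta(v)\frac{dv}v\Big\}.
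$$
Every sequence has such a subsequence, so $U$ is slowly varying.\qed

\subsection{Proof of Theorem \ref{T3}}
The function $F(x):=1\{x<y\}$ satisfies $F\le w_s/\omega_s(|y|)$ and $\cR_{s,t}F(0)=Q_{s,t}(y)$. Proposition~\ref{P.mem} gives the first claim with $V_s(y):=\ell_s(F)$. By independence,
$$
Q_{s,t}(y)=\E[Q_{\tau,t}(y+\Delta_{s,\tau});\,y>D_{s,\tau}],\qquad s\le\tau\le t.
$$
By \eqref{up2}, $Q_{\tau,t}(z)/u(t)\le C/u(\tau\vee|z^+|)$. For $z=y+\Delta_{s,\tau}$ this bound is integrable by \eqref{inc}, so dominated convergence yields harmonicity.

The law of $(Z(v))_{v\le s}$ given $A_t$ has density $1_{A_s}Q_{s,t}(Z(s))/u(t)$. This is dominated by $C/u(s\vee|Z(s)^+|)$, which is integrable by (J). Hence the densities converge in $L^1$.\qed

\subsection{Proof of Theorem \ref{T4}}
Choose $\gamma$, $\kappa$ and $M_0$ that serve for both processes. For large $i$ put $s=2^ii^{-2/\gamma}$ and
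$$
F(x):=\min\big\{1,\,(2-|x|/(M_0s))^+\big\}.
$$
Then $F\le Cw_s/u(s)$. By \eqref{up3}, $\E F(D_{s,t})\ge u(t)/(2u(s))$ for all $t\ge s$, so $\ell_s(F)\ge1/(2u(s))$. The same holds for $Z'$. Proposition~\ref{P.mem} gives, uniformly in $t\in[2^i,2^{i+1}]$,
$$
\E F(D_{s,t})=\ell_s(F)u(t)\big(1+O(i^{-2})\big),\qquad\E F(D'_{s,t})=\ell'_s(F)u'(t)\big(1+O(i^{-2})\big).
$$
By \eqref{rate}, the two expectations differ by $O(i^{-N}t/s)$. By \eqref{doub}, both are at least $c(s/t)^\kappa$. Taking $N$ large, we obtain
$$
\frac{u'(t)}{u(t)}=\frac{\ell_s(F)}{\ell_s'(F)}\big(1+O(i^{-2})\big),\qquad2^i\le t\le2^{i+1}.
$$
The oscillations of $\log(u'/u)$ over the intervals $[2^i,2^{i+1}]$ are therefore summable, and $u'/u$ has a finite positive limit.\qed

\end{document}
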